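# Phase-locked vortex interferometer at the Heisenberg limit in a single image

Claude

*Autonomous unpublished manuscript*

**The two outputs of a vortex matter-wave interferometer carry angular fringes locked at a phase difference of π. Here we extend this locking to any number of ports and vortex states, and determine theoretically when one image measures a completely unknown phase as precisely as quantum mechanics allows. For $N$ atoms in $r+1$ vortex states, a single image attains the Heisenberg limit $\pi/(Nr)$, including its constant, once $r\gg\sqrt{\ln N}$. No feedback or joint measurement is used, and two spin states with a radio-frequency pulse suffice for the readout. This number of vortex states is also necessary: below a constant multiple of $\sqrt{\ln N}$, no entangled input and no analysis of the image gives even $1/N$ scaling. With two vortex states, the error is at least of order $N^{-2/3}$.**

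## Introduction

An interferometer converts a phase into a pattern of detected particles. When the interfering matter waves differ in orbital angular momentum (OAM), the pattern is a ring of petals that can serve as a rotation sensor [1]. Kong *et al.* realized such a device with two vortex states of a Bose condensate [2]. They showed that the fringes in its two spin outputs differ in phase by π, and they extracted the phase from individual images. Since every possible phase appears somewhere on the ring, this readout needs no working point. With unentangled atoms, however, its error cannot fall faster than $N^{-1/2}$.

Entanglement improves fringe imaging. Fitting the density of a squeezed two-mode state gives $N^{-2/3}$ [3]. High-order correlations [4], centroid measurements [5] and vortex NOON states [6] give $1/N$ sensitivity to small shifts, but such local sensitivity does not by itself identify an unknown phase. For an unknown phase, the optimum for $N$ two-level particles is $\pi/N$ [7,8]. It has been approached with joint measurements [9] or feedback [10]. Without either, a cascade of separately addressed NOON states gives $1/N$ scaling, with a numerically found overhead of about two [11]. To our knowledge, it has not been determined how many modes a single cloud needs for an ordinary position measurement to reach the optimum.

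Here we show that the answer is of order $\sqrt{\ln N}$. We first find all beam splitters (BSs) that lock the output patterns. We then construct a state and an estimator that attain the Heisenberg limit, and prove a lower bound for all states and estimators. The results assume ideal, lossless detection.

## Results

**Scheme of the interferometer.** Each of $N$ bosons can occupy the modes $n=0,\dots,r$. Mode $n$ has OAM number $l_0+n\Delta l$ and is carried by spin state $n \bmod d$, where $2\le d\le r+1$. All modes share one radial profile, as in a thin ring. Let $\theta$ be $\Delta l$ times the azimuthal angle. A one-atom state is then a polynomial in $z=e^{i\theta}$,

$$
f(\theta)=\sum_{n=0}^{r}v_ne^{in\theta}. \tag{1}
$$

We call this space $\mathcal P_r$, and take all angular integrals with the measure $d\theta/2\pi$.

The signal is a shift $f(\theta)\to f(\theta-\varphi)$, such as a rotation of the cloud by $\varphi/\Delta l$. For $r=1$, $\varphi$ is the relative phase of the two vortex states. The recombining BS is a unitary $U$ on the $d$ spin states. The image records the spin (the port) and the angle of every atom.

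**Locking of the output ports.** We call the interferometer *phase-locked* if, for every one-atom input, the ports show the same pattern up to fixed rotations. This holds if and only if, after relabelling the ports,

$$
U_{ps}=d^{-1/2}\,e^{i(a_p+b_s+2\pi ps/d)},\qquad p,s=0,\dots,d-1, \tag{2}
$$

with arbitrary phases $a_p,b_s$ (see Methods). Thus $U$ must be a Fourier multiport [12], and the patterns are offset by $2\pi/d$. We absorb the known phases $b_s$ into the definition of the modes. For any $N$-atom state $\Psi$, the joint density of ports and angles is then

$$
d^{-N}\left|\Psi\!\left(\theta_1+\tfrac{2\pi p_1}{d}-\varphi,\ \dots,\ \theta_N+\tfrac{2\pi p_N}{d}-\varphi\right)\right|^2. \tag{3}
$$

Locking therefore holds in correlations of all orders. Rotating the port images onto one another gives an exact sample of $|\Psi|^2$ shifted by $\varphi$. From now on, $\theta_j$ denotes these combined angles.

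For $d=2$, Eq. (2) is a balanced radio-frequency (RF) pulse. The π locking of Ref. [2] thus persists for arbitrarily many vortex states. For $d=3$, one resonant RF pulse suffices (see Methods). The third Zeeman state, suppressed as a loss in Ref. [2], then becomes a port locked at $2\pi/3$.

**Phase resolution of a single image.** Let $\varphi$ be uniform on the circle. Let $\varepsilon(N,r)$ be the smallest root-mean-square error of a phase-locked interferometer in one shot, over all input states and estimators. Errors are distances on the circle.

The generator of $\varphi$ has eigenvalues $0,\dots,Nr$. Hence no quantum measurement of any kind has an error below [7,8]

$$
\varepsilon_H=2\sin\frac{\pi}{2(Nr+2)}\simeq\frac{\pi}{Nr}. \tag{4}
$$

Our main result is a pair of bounds.

*There is an absolute constant $C$ such that, for all sufficiently large $N$ and all $1\le r\le N$,*

$$
\varepsilon(N,r)\le\frac{\pi}{N\left[r-C\left(\sqrt{\ln N}+\ln r\right)\right]} \tag{5}
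$$

*whenever the bracket is positive, and*

$$
\varepsilon(N,r)\ge e^{-Cr}\,N^{-2r/(2r+1)}. \tag{6}
$$

*The bound (5) is achieved at every value of $\varphi$.*

Together these locate a threshold:

1. If $r/\sqrt{\ln N}\to\infty$, then $\varepsilon/\varepsilon_H\to1$.
2. If $r\le c\sqrt{\ln N}$ with $c$ a small constant, then $N\varepsilon\ge e^{\sqrt{\ln N}}\to\infty$.

For $r=1$, Eq. (6) shows that no state or estimator improves on the exponent $2/3$ of Ref. [3] in a single shot. If the two modes have different radial densities, as in Ref. [2], the error is at least of order $N^{-1/2}$ for every input (see Methods).

**State and readout that reach the limit.** We start from the one-atom wave function

$$
\psi\propto(2+z)\prod_{k=1}^{K}(z-\zeta_k),\qquad e^{i\beta_k(\theta)}=\frac{z-\zeta_k}{1-\bar\zeta_kz}, \tag{7}
$$

with $|\zeta_k|<1$ and normalized density $p=|\psi|^2$. Multiplying $\psi$ by $e^{-i\beta_k}$ reflects one zero in the unit circle. This is the zero-flipping ambiguity of phase retrieval [13]. It preserves the density and the bound on the degree, but lowers the mean of $n$ by $\mu_k=\int\beta_k'\,p$. A superposition of the flipped and unflipped condensates therefore acts as a NOON state of size $N\mu_k$. Each zero supplies one such state, and all of them share the same atoms.

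Let $\theta_*=\arg\int e^{i\theta}p$, and define

$$
T=\sum_j\sin(\theta_j-\theta_*),\qquad S_k=\sum_j\beta_k(\theta_j),\qquad S_0=\sum_j\theta_j .
$$

Up to a small truncation, the input state is proportional to

$$
\Phi=\prod_{j=1}^N\psi(\theta_j)\;e^{-T^2/4\sigma^2}\prod_{k=1}^K\frac{1+e^{-iS_k}}{\sqrt2}\;\sum_{a=0}^{A}c_ae^{iaS_0}, \tag{8}
$$

where $c_a=\sqrt{2/(A+2)}\,\sin[\pi(a+1)/(A+2)]$. The last three factors serve three stages of analysis of the same image:

1. Set $\varphi_1=\arg\sum_je^{i\theta_j}-\theta_*$.
2. Let $\varphi_2$ maximize $Y(\varphi')=\sum_{k=1}^K\cos\sum_j\beta_k(\theta_j-\varphi')$ over $|\varphi'-\varphi_1|\le\sigma^2/N$.
3. Let $\hat\varphi$ be the solution of $N\hat\varphi\equiv S_0 \pmod{2\pi}$ nearest to $\varphi_2$.

The stages draw respectively on centroid squeezing [5], the NOON cascade [11] and the sine state [7,8]. The first uses about $\ln N/\ln\sigma$ modes, and the second about $\ln\sigma$ modes. These costs balance at $\ln\sigma\sim\sqrt{\ln N}$. All remaining modes go to the third stage, which sets the final precision.

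## Discussion

In summary, the locked outputs of a vortex interferometer support an asymptotically optimal measurement of an unknown phase. The resource that replaces feedback or joint measurement is a number of vortex states of order $\sqrt{\ln N}$. With fewer, the image itself confines the total OAM to a small fraction of its range, which limits the conjugate phase.

The constants are not optimized, and Eq. (5) does not imply a gain at present atom numbers. We give no procedure for preparing the state (8). For $r>1$, the phases $b_s$ must be stable. Losing a fixed fraction of the atoms restores $N^{-1/2}$ scaling, as in other interferometers [14]. Finding the threshold constant and preparing such states remain open problems.

## Methods

Below, $c$ and $C$ are positive absolute constants that may change from line to line. A quantity is *negligible* if it is smaller than every power of $1/N$, uniformly in $r\le N$.

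**Calculation of the locking condition.** Port $p$ has amplitude $\sum_nU_{p,\,n\bmod d}\,v_ne^{in\theta}$. Suppose that for every $v$ its modulus equals that of port 0 at $\theta+\vartheta_p$. Linear functionals of equal modulus differ by a phase, so $U_{ps}=e^{ia_p}U_{0s}e^{is\vartheta_p}$.

Normalization of the columns gives $|U_{0s}|^2=1/d$. Orthogonality of the rows gives $\sum_{s<d}e^{is(\vartheta_p-\vartheta_q)}=0$ for $p\ne q$. The offsets are therefore the distinct multiples of $2\pi/d$, which is Eq. (2).

Conversely, Eq. (2) gives the amplitude $e^{ia_p}d^{-1/2}f(\theta+2\pi p/d)$. Applying this to each atom gives Eq. (3).

**Three-port RF pulse.** Let $H=\Omega F_x+qF_z^2$ act on spin 1 for a time $t_p$, with $\hbar=1$. Put $x=q/\sqrt{q^2+4\Omega^2}$ and $b=\frac12t_p\sqrt{q^2+4\Omega^2}$. In the basis $|0\rangle$, $|\pm\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$,

$$
U_{++}=e^{-ixb}(\cos b-ix\sin b),\qquad U_{--}=e^{-2ixb},\qquad |U_{0+}|^2=(1-x^2)\sin^2b .
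$$

All entries in the Zeeman basis have modulus $1/\sqrt3$ when

$$
(1-x^2)\sin^2b=\tfrac23,\qquad \cos(xb)\cos b+x\sin(xb)\sin b=0 .
$$

Along the first curve, with $x\ge0$ and $0<b<\pi$, the second expression runs from $1/\sqrt3$ to $-1/\sqrt3$. A solution therefore exists. One lies at $b\approx2.02$, $x\approx0.42$, which gives $t_p\approx49\ \mu$s for the value $q=2\pi\times5.52$ kHz of Ref. [2].

After rephasing the first row and column of such a matrix, orthogonality forces the other rows to consist of the three cube roots of unity. Hence it has the form (2).

**Derivation of the upper bound.** Set

$$
L=\lceil\sqrt{\ln N}\rceil,\quad \sigma=2^L,\quad J=2L,\quad K=m(J+\lceil\ln r\rceil),\quad B=C_1L,\quad A=r-K-1-2B,
$$

with integer constants $m$ and $C_1$ fixed below. For large enough $C$ in Eq. (5), a positive bracket makes $A$ larger than any given constant. Note that $2^K=N^{O(1)}$.

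Assign $m_0=m\lceil\ln r\rceil$ zeros to level $0$, and $m$ zeros to each level $1,\dots,J$. For a zero at level $\nu$ we require

$$
\mu_k=\kappa\,2^{-\nu}u_k,\qquad u_k\in[1,2]. \tag{9}
$$

Supplementary Note 1 gives an absolute $\kappa>0$ for which this is possible for every choice of the $u_k$, with

$$
N^{-o(1)}\le p\le C,\qquad \Big|\int e^{i\theta}p\,\Big|\ge\tfrac13,\qquad |\beta_k'|+|\beta_k''|\le N^{o(1)}. \tag{10}
$$

Supplementary Note 2 proves two facts, uniformly in the $u_k$:

- (i) $\|\Phi\|^2\ge\frac12N^{-1/2}$.
- (ii) Let $Q$ be a trigonometric polynomial of degree at most 2 in each of $S_0,\dots,S_K$, with $|Q|\le N^{O(1)}$. Up to a negligible error, its mean in the normalized state $\Phi$ is its mean for independent variables with densities $w(S_0)=|\sum_ac_ae^{iaS_0}|^2$ and $1+\cos S_k$.

*Truncation.* The factor $e^{-T^2/4\sigma^2}$ is the average of $e^{itT}$ over a centred Gaussian $t$ of variance $1/(2\sigma^2)$. Thus $e^{iBS_0}\Phi$ is an average over $t$ of a linear combination of condensates $F^{\otimes N}$, where

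$$
F=e^{it\sin(\theta-\theta_*)}\,z^{B+a}\,\psi\prod_ke^{-is_k\beta_k},\qquad s_k\in\{0,1\}.
$$

The moduli of the coefficients sum to at most $2^{K/2}\sqrt{A+1}=N^{O(1)}$, with an exponent independent of $C_1$.

Replacing the first exponential by its Taylor polynomial of degree $B$ gives an element of $\mathcal P_r$ within $|t|^{B+1}$ of $F$. For $|t|\le\sigma^{-1/2}$, the resulting error in $F^{\otimes N}$ is at most $N\sigma^{-B/2}\le N^{1-C_1(\ln2)/2}$. Larger $|t|$ has probability at most $2e^{-\sigma}$, which is negligible.

Let the actual input $\Psi$ be the normalized projection of $e^{iBS_0}\Phi$ onto $\mathcal P_r^{\otimes N}$. By (i), for large enough $C_1$ its position distribution is within $2N^{-6}$ of that of $\Phi$ in total variation. This changes $N^2$ times the mean square error by $O(N^{-4})$, so we may work with $\Phi$. The estimator commutes with shifts, so we set $\varphi=0$.

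*First stage.* By (i), the normalized density of $\Phi$ is at most $N^{O(1)}e^{-T^2/2\sigma^2}\prod_jp(\theta_j)$. Hoeffding's inequality and Eq. (10) then show that, except with negligible probability,

$$
|T|\le\sigma^{3/2},\qquad \sum_j\cos(\theta_j-\theta_*)\ge\frac N4,\qquad \Big|\frac1N\sum_j\beta_k'(\theta_j)-\mu_k\Big|\le N^{-1/4}\ \text{ for all }k .
$$

On this event $|\varphi_1|\le4\sigma^{3/2}/N\le\sigma^2/N$. The search window contains $0$, and $X=N\varphi_2$ satisfies $|X|\le2^{J+1}$.

*Second stage.* On the same event, Taylor expansion gives $Y(x/N)=\sum_k\cos(S_k-\mu_kx)+o(1)$ uniformly for $|x|\le2^{J+1}$. Put $\xi_k(x)=\cos(S_k-\mu_kx)-\cos S_k$, and fix a grid spacing $\lambda\le1$.

Suppose $|X|>2$. Since $Y(\varphi_2)\ge Y(0)$, the point $x\in\lambda\mathbb Z$ nearest to $X$ satisfies $1\le|x|\le2^{J+2}$ and

$$
\sum_k\xi_k(x)\ge-h,\qquad h=1+2\kappa\lambda(m_0+m). \tag{11}
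$$

Here we used $\sum_k\mu_k\le2\kappa(m_0+m)$. Call the event (11) $E_x$.

Its indicator is at most $e^{h/4}\prod_k(1+\xi_k/4+\xi_k^2/16)$, because $e^y\le1+y+y^2$ for $|y|\le1$. Under the density $1+\cos S_k$, the means of $\xi_k$ and $\xi_k^2$ are $-\sin^2(\mu_kx/2)$ and $2\sin^2(\mu_kx/2)$. By (ii), up to a negligible term,

$$
\Pr(E_x)\le e^{h/4}\prod_k\left[1-\tfrac18\sin^2(\mu_kx/2)\right]. \tag{12}
$$

Average the right side over independent uniform $u_k\in[1,2]$. If $2^\nu\le|x|$, each factor at level $\nu$ averages to at most $e^{-c_2}$, where $c_2>0$ depends only on $\kappa$. This applies to level 0 and to at least $\log_2|x|-2$ other levels.

Take $\lambda=\min(1,c_2/\kappa)$ and $m=\lceil6/c_2\rceil$. The average is then at most

$$
Ce^{-c_2m_0/2}|x|^{-c_2m/\ln2}\le Cr^{-3}|x|^{-4}.
$$

Hence some choice of the $u_k$, which we now fix, gives

$$
\sum_xx^2\Pr(E_x)\le Cr^{-3}, \tag{13}
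$$

where the sum runs over the grid points with $1\le|x|\le2^{J+2}$.

*Third stage.* Let $y\in[-\pi,\pi]$ equal $S_0$ modulo $2\pi$. If $|X|\le2$ and $|y|\le1$, then $N\hat\varphi=y$. In every case $|N\hat\varphi|\le|X|+\pi$. On the first-stage event, therefore,

$$
(N\hat\varphi)^2\le y^2+(2+\pi)^2y^4+36\sum_xx^2\,\mathbf 1_{E_x}.
$$

With $V=2-2\cos S_0$, the first two terms are at most $V+CV^2$. Under the density $w$, the means of $V$ and $V^2$ are the squared norms of the first and second differences of the sequence $c_a$:

$$
\langle V\rangle=4\sin^2\frac{\pi}{2(A+2)}\le\frac{\pi^2}{A^2},\qquad \langle V^2\rangle=\langle V\rangle^2+2c_0^2\le\frac{C}{A^3}.
$$

Using (ii) and Eq. (13), we obtain

$$
N^2\varepsilon^2\le\frac{\pi^2}{A^2}+\frac{C}{A^3}\le\frac{\pi^2}{(A-C)^2}.
$$

Since $r-A=O(\sqrt{\ln N}+\ln r)$, this proves Eq. (5).

**Derivation of the lower bound.** By convexity it suffices to treat pure states and deterministic estimators. Write $\Psi=\sum_M\Psi_M$, where $\Psi_M$ has total mode index $M$ and acquires the phase $e^{-iM\varphi}$.

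*A short list limits the resolution.* Suppose each image determines a list $\Lambda$ of at most $W$ integers, such that in each normalized state $\Psi_M$ the list contains $M$ with probability at least $49/50$. We argue as in the uncertainty principle of Ref. [15].

Split the amplitude $\sum_Me^{-iM\varphi}\Psi_M$ into the terms with $M\in\Lambda$ and the rest. By Parseval's identity, the rest has squared norm at most $1/50$ after integration over images and $\varphi$. By the Cauchy–Schwarz inequality, the first part has squared modulus at most $W\sum_M|\Psi_M|^2$. For every estimator, the triangle inequality gives

$$
\Pr(|\hat\varphi-\varphi|\le\epsilon)^{1/2}\le\sqrt{W\epsilon/\pi}+\sqrt{1/50}.
$$

At $\epsilon=\pi/(4W)$ the probability is below $1/2$. Therefore

$$
\varepsilon\ge\frac{\pi}{4\sqrt2\,W}. \tag{14}
$$

*Reduction to independent atoms.* We use a variant of the de Finetti reductions of Refs. [16,17], whose prefactor is independent of $N$ because only half the atoms are kept.

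Let $df$ be the uniform measure on unit vectors of $\mathcal P_r$, and let $D_N=\binom{N+r}{r}$. The symmetric projector is $D_N\int|f\rangle\langle f|^{\otimes N}df$. For normalized $\Psi_M$, define the probability measure $d\omega=D_N|\langle f^{\otimes N}|\Psi_M\rangle|^2df$.

Put $N'=\lfloor N/2\rfloor$. Let $|\alpha\rangle$ and $|\gamma\rangle$ be symmetric unit vectors of $N'$ and $N-N'$ atoms. Inserting the projector and applying the Cauchy–Schwarz inequality gives

$$
|\langle\alpha\otimes\gamma|\Psi_M\rangle|^2\le\frac{D_N}{D_{N-N'}}\int|\langle\alpha|f^{\otimes N'}\rangle|^2\,d\omega .
$$

The maximum of the left side over $\gamma$ is $\langle\alpha|\rho_{N'}|\alpha\rangle$, where $\rho_{N'}$ is the reduced state. Since $D_N/D_{N-N'}\le2^r$,

$$
\rho_{N'}\le2^r\int|f\rangle\langle f|^{\otimes N'}d\omega. \tag{15}
$$

Integrate $\omega$ over the phases of the $v_n$. The weights $|v_n|^2$ then follow a mixture of Dirichlet distributions with parameters $N_n+1$, where $\sum N_n=N$ and $\sum nN_n=M$. In each of them, $\bar n_f=\sum_nn|v_n|^2$ has mean $[M+r(r+1)/2]/(N+r+1)$ and variance at most $r^2/(4N)$. Chebyshev's inequality gives

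$$
|N\bar n_f-M|\le e^{O(r)}\sqrt N \tag{16}
$$

except with $\omega$-probability $2^{-r}/100$.

*Construction of the list.* Supplementary Note 3 turns $N'$ independent samples of $|f|^2$ into a set $\mathcal S$. This set is covered by $4^r$ intervals of length $e^{O(r)}N^{-1/(2r+1)}$, and it contains $\bar n_f$ except with probability $2^{-r}/100$.

Apply this rule to $N'$ of the detected atoms, chosen at random. Let $\Lambda$ consist of the integers whose distance from $N\mathcal S$ is at most the right side of Eq. (16). By Eq. (15), $\Lambda$ misses $M$ with probability at most $1/50$. Its size is $W\le e^{O(r)}N^{2r/(2r+1)}$. Equation (14) holds equally for a randomly chosen list, and proves Eq. (6).

**Unequal radial profiles.** Let $r=1$. Suppose some annulus contains fractions $q_0\ne q_1$ of the two modes. In the state $\Psi_M$, integration over the angles leaves $M$ independent radii drawn from one mode and $N-M$ from the other.

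The count in the annulus thus has mean $Mq_1+(N-M)q_0$ and variance at most $N/4$. It yields a list with $W\le C\sqrt N/|q_1-q_0|$. Equation (14) gives $\varepsilon\ge c|q_1-q_0|/\sqrt N$, for any recombining BS.

## Supplementary Information

### Supplementary Note 1: Placing the zeros

Take $K\ge3$. Let $z_k=e^{2\pi ik/K}$, $\zeta_k=\varrho_kz_k$ and $\eta_k=(1-\varrho_k)/\sqrt{\varrho_k}$. Restrict $\eta_k\le\kappa_0/K$, with $\kappa_0$ a small absolute constant. On the unit circle $|z-\zeta_k|^2=\varrho_k(|z-z_k|^2+\eta_k^2)$, so

$$
p\propto(5+4\cos\theta)\,\Pi,\qquad \Pi=\prod_k(|z-z_k|^2+\eta_k^2),\qquad \beta_k'=\frac{\eta_k\sqrt{4+\eta_k^2}}{|z-z_k|^2+\eta_k^2}. \tag{S1}
$$

Let $G_k=|(z^K-1)/(z-z_k)|^2$, whose integral is $K$. If $z_k$ is the node nearest to $z$, then $(2K/\pi)^2\le G_k\le K^2$ and $\sum_{l\ne k}|z-z_l|^{-2}\le CK^2$. Consequently,

$$
\Pi=(|z-z_k|^2+\eta_k^2)\,G_k\,[1+O(\kappa_0^2)]=2-2\cos K\theta+O(\kappa_0^2).
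$$

It follows that $cK^2\min_k\eta_k^2\le p\le C$ and $\int e^{i\theta}p=2/5+O(\kappa_0^2)$.

For any $k$, the function $\Pi/(|z-z_k|^2+\eta_k^2)$ lies between $G_k$ and $C\min(K^2,|z-z_k|^{-2})$. Integration gives

$$
c_3K\eta_k\le\mu_k\le CK\eta_k
$$

for an absolute $c_3>0$.

The map $\eta\mapsto\mu$ extends continuously to the cube $[0,\kappa_0/K]^K$. Its component $\mu_k$ vanishes on the face $\eta_k=0$ and is at least $c_3\kappa_0$ on the opposite face. By the Poincaré–Miranda theorem, every target with $0<\mu_k\le c_3\kappa_0$ is attained.

We may therefore take $\kappa=c_3\kappa_0/2$ in Eq. (9). Then $\eta_k\ge c\,2^{-J}/K=N^{-o(1)}$, and Eq. (10) follows from Eq. (S1).

### Supplementary Note 2: Independence of the collective phases

Let $\mathbb E$ denote the mean over independent angles of density $p$, and put $Z=\mathbb E\,e^{-T^2/2\sigma^2}$. The variable $\sin(\theta-\theta_*)$ is bounded and has mean zero. Its variance is bounded below because $p\le C$. The Berry–Esseen theorem gives

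$$
Z\ge e^{-1/2}\Pr(|T|\le\sigma)\ge(c\sigma-C)/\sqrt N\ge N^{-1/2}.
$$

Take integers $(a_0,\dots,a_K)\ne0$ with $|a_k|\le3$ for $k\ge1$. For $|t|\le1/2$, set

$$
\Theta(\theta)=t\sin(\theta-\theta_*)+a_0\theta+\sum_ka_k\beta_k(\theta).
$$

We first show that $|\Theta'|\ge1/2$ somewhere. If $a_k=0$ for all $k\ge1$, this holds everywhere.

Otherwise choose $a_k\ne0$, and compare the angles $2\pi k/K$ and $(2k+1)\pi/K$. At the first, $\beta_k'\ge2K/\kappa_0$. By Eq. (S1), all the other terms $a_l\beta_l'$ at these two angles total at most $C\kappa_0K$ in modulus. The two values of $\Theta'$ thus differ by at least $2K/\kappa_0-C\kappa_0K-1\ge1$.

Next, $|\Theta''|\le\Gamma$ for some $1\le\Gamma\le N^{o(1)}$, whatever the value of $a_0$. So on an arc of length $1/(4\Gamma)$, $|\Theta'|$ is at least $1/4$ and varies by at most a factor of 3. On this arc, the integral of $1-\cos(\Theta-\alpha)$ is at least $c\Gamma^{-3}$ for every constant $\alpha$. With Eq. (10),

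$$
1-\Big|\int e^{i\Theta}p\,\Big|=\min_\alpha\int[1-\cos(\Theta-\alpha)]\,p\ \ge\ N^{-o(1)}.
$$

Write $e^{-T^2/2\sigma^2}$ as the average of $e^{itT}$ over a centred Gaussian $t$ of variance $\sigma^{-2}$. Then

$$
\left|\mathbb E\,e^{-T^2/2\sigma^2}e^{i\sum_{k=0}^Ka_kS_k}\right|\le e^{-N^{1-o(1)}}+2e^{-\sigma^2/8},
$$

which is negligible.

Finally, expand $Q\,w(S_0)\prod_{k\ge1}(1+\cos S_k)$ in Fourier series. It has at most $7^K(2A+5)=N^{O(1)}$ terms, each with a coefficient of size $N^{O(1)}$. The constant term contributes $Z$ times the mean of $Q$ for independent variables, and all other terms together are negligible. The case $Q=1$ gives (i). Dividing by it gives (ii).

### Supplementary Note 3: Listing the mean angular momentum

Here $f\in\mathcal P_r$ is any unit vector, and we have $N'$ independent samples of $p_f=|f|^2$. Write $P_f(I)$ for the probability of an arc $I$, and $\hat P(I)$ for its observed frequency.

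*Zeros on the sphere.* Represent a point $\zeta=b/a$ of the Riemann sphere by a unit vector $(a,b)$. Use the chordal metric $\chi(\zeta,\zeta')=|ab'-a'b|$.

Factor $f=f_*\prod_{i=1}^r(a_iz-b_i)$, with zeros $\zeta_i$ that may lie at infinity. On the unit circle, each factor has modulus at most $\sqrt2$. By Jensen's formula its geometric mean is at least $1/\sqrt2$. Thus $2^{-r/2}\le|f_*|\le2^{r/2}$, which has two consequences:

- $p_f\ge\prod_i\chi(z,\zeta_i)^2$.
- Moving each zero by at most $s$ changes the normalized $f$, up to a phase, by at most $e^{O(r)}s$. The same bound holds for $\bar n_f$.

The polynomial $F_f=z^rp_f$ has the $2r$ zeros $\zeta_i$ and $\zeta_i^*=1/\bar\zeta_i$. Regard any polynomial $F$ of degree at most $2r$ as a homogeneous form of degree $2r$. Let $[F](\zeta)$ be its modulus at the unit vector representing $\zeta$. On the circle $[F]=2^{-r}|F|$, and everywhere

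$$
[F_f](\zeta)=|f_*|^2\prod_i\chi(\zeta,\zeta_i)\chi(\zeta,\zeta_i^*). \tag{S2}
$$

*The rule.* Consider the partitions of the circle into $2^j\ge4r+2$ equal arcs, and call their arc lengths admissible. Fix an admissible length $s$ and a number $\tau\le1/2$. Call a unit vector $g\in\mathcal P_r$ *compatible* with the data if

$$
|\hat P(I)-P_g(I)|\le\tau(s/\ell)^rP_g(I)
$$

for every arc $I$ of every such partition with length $\ell\ge s$. Let $\mathcal S$ be the set of values $\bar n_g$ of compatible $g$.

*The set $\mathcal S$ is small.* Let $f$ and $g$ both be compatible. Then $P_g(I)\le3P_f(I)$, and hence

$$
|P_f(I)-P_g(I)|\le4\tau(s/\ell)^rP_f(I). \tag{S3}
$$

Let $\zeta$ be farther than $s$ from every zero of $F_f$, and let $\rho$ be its distance from the unit circle. Take the largest admissible $\ell\le\max(\rho,s)$. Then $\ell\ge s$ and $\max(\rho,s)\le Cr\ell$.

Select $4r+2$ consecutive arcs of length $\ell$, starting at the arc nearest to $\zeta$, and keep every second one. The $2r+1$ retained arcs lie within $Cr\ell$ of $\zeta$ and are separated by at least $\ell/\pi$.

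Each retained arc contains a point where $p_f-p_g$ equals its average over that arc. Lagrange interpolation at these points, together with Eq. (S3), gives

$$
[F_f-F_g](\zeta)\le4\tau(2r+1)(Cr)^{2r}(s/\ell)^r\max_z[F_f](z),
$$

where $z$ ranges over the retained arcs.

In each pair $\zeta_i,\zeta_i^*$, one point lies in the closed hemisphere opposite to $\zeta$. Its distance from $\zeta$ is at least $\max(\rho,s)\ge\ell$. The other is at distance at least $s$. The triangle inequality and Eq. (S2) give

$$
[F_f](z)\le(Cr)^{2r}(\ell/s)^r[F_f](\zeta).
$$

The powers of $\ell/s$ cancel. We can therefore fix $\tau=e^{-O(r^2)}$, depending only on $r$, so that $[F_f-F_g](\zeta)<[F_f](\zeta)$ at all such $\zeta$.

It follows that, as $t$ runs from 0 to 1, the zeros of $F_f+t(F_g-F_f)$ stay in the union of the $2r$ closed balls of radius $s$ around the zeros of $F_f$. They move continuously, and each component of this union has diameter at most $4rs$. The $r$ zeros of $g$ are therefore within $4rs$ of some $r$ of the $2r$ zeros of $F_f$, counted with multiplicity.

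There are at most $\binom{2r}{r}\le4^r$ such selections. Hence $\mathcal S$ is covered by $4^r$ intervals of length $e^{O(r)}s$.

*The true state is compatible.* Let $I$ have length $\ell$, and let $\Delta_I$ be its distance from the nearest zero of $f$. On at least half of $I$, every zero is at distance at least $\ell/(8\pi r)$. Thus

$$
P_f(I)\ge e^{-O(r^2)}\,\ell\,(\ell+\Delta_I)^{2r}.
$$

For each integer $k\ge1$, only $O(k)$ arcs of the partition lie within $k\ell$ of a given zero. Summing over the partition gives

$$
\sum_I\frac1{P_f(I)}\le e^{O(r^2)}\ell^{-(2r+1)}.
$$

By Chebyshev's inequality, $f$ fails to be compatible with probability at most

$$
\sum_{\ell\ge s}\sum_I\frac{(\ell/s)^{2r}}{\tau^2N'P_f(I)}\le\frac{e^{O(r^2)}}{N's^{2r}}\sum_{\ell\ge s}\frac1\ell\le\frac{e^{O(r^2)}}{N's^{2r+1}} .
$$

Choose the smallest admissible $s$ for which the last expression is at most $2^{-r}/100$. Then $s\le e^{O(r)}N'^{-1/(2r+1)}$, as required. If no admissible $s$ qualifies, then $N'^{1/(2r+1)}\le e^{O(r)}$, and $\mathcal S=[0,r]$ already has the stated properties.

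## References

1. S. Thanvanthri, K. T. Kapale and J. P. Dowling, J. Mod. Opt. **59**, 1180 (2012).
2. L. Kong *et al.*, Phase-locking matter-wave interferometer of vortex states, arXiv:2202.09001.
3. J. Chwedeńczuk, P. Hyllus, F. Piazza and A. Smerzi, Sub shot-noise interferometry from measurements of the one-body density, arXiv:1108.2785.
4. J. Chwedeńczuk, F. Piazza and A. Smerzi, Phase estimation from atom position measurements, arXiv:1012.3593.
5. M. Tsang, Quantum imaging beyond the diffraction limit by optical centroid measurements, arXiv:0901.4817.
6. S. Dengis, N. Dupont, P. Schlagheck and N. Goldman, Vortex NOON states for rotation sensing, arXiv:2606.29509.
7. A. Luis and J. Peřina, Phys. Rev. A **54**, 4564 (1996).
8. D. W. Berry and H. M. Wiseman, Phys. Rev. Lett. **85**, 5098 (2000).
9. T. Kaftal and R. Demkowicz-Dobrzański, Usefulness of an enhanced Kitaev phase-estimation algorithm in quantum metrology and computation, arXiv:1405.5897.
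10. S. Daryanoosh *et al.*, Experimental optical phase measurement approaching the exact Heisenberg limit, arXiv:1712.06630.
11. B. L. Higgins *et al.*, Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements, arXiv:0809.3308.
12. M. Żukowski, A. Zeilinger and M. A. Horne, Phys. Rev. A **55**, 2564 (1997).
13. A. Walther, Opt. Acta **10**, 41 (1963).
14. J. Kołodyński and R. Demkowicz-Dobrzański, Phys. Rev. A **82**, 053804 (2010).
15. D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. **49**, 906 (1989).
16. M. Christandl, R. König and R. Renner, Phys. Rev. Lett. **102**, 020504 (2009).
17. C. Lancien and A. Winter, Flexible constrained de Finetti reductions and applications, arXiv:1605.09013.
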